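\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\vB}{v\negthinspace B}
\newcommand{\fB}{f\negthinspace B}
\newcommand{\PvB}{P\negthinspace v\negthinspace B}
\newcommand{\PfB}{P\negthinspace f\negthinspace B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{introSplit}{Theorem \ref{thm:Split}}
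\newtheorem*{introRep}{Theorem \ref{thm:Rep}}
\newtheorem*{introPlus}{Theorem \ref{thm:Plus}}
\newtheorem*{introStab}{Theorem \ref{thm:Stab}}

\begin{document}

\title{On Stable Splittings and the Integral Homology of Groups Related to Virtual Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P. Lee decomposed the rational cohomology of the pure virtual and pure flat braid groups into $S_n$-modules induced from one-dimensional representations. We show that his decomposition comes from an equivariant stable splitting of the classifying space into spheres, and we prove this splitting with $S_n$ replaced by an arbitrary Coxeter group $W$. (For virtual Artin groups of neither spherical nor affine type, this uses the recently announced solution of the $K(\pi,1)$ conjecture.) The splitting gives the homology of the non-pure groups with coefficients in any $\Z W$-module. In particular it gives the integral homology of the virtual and flat braid groups $\vB_n$ and $\fB_n$, for all $n$ and in all degrees. We then show that representation stability for the pure groups begins exactly at $n=3k+1$ and $n=3k$, respectively, in place of the known bound $4k$, and that integral homological stability for $\vB_n$ and $\fB_n$ begins exactly at $n=2k$. Finally, we identify the plus constructions of the stable groups. In the virtual case we find $\Z\times B(\vB_\infty)^+\simeq\prod_{j\geq0}QS^j$, which completes a partial splitting due to Vershinin.
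\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the homology of the virtual and flat braid groups, of their pure subgroups, and of the analogous groups attached to other Coxeter groups. We write $(G_n,P_n)$ for either $(\vB_n,\PvB_n)$ (the \emph{virtual case}) or $(\fB_n,\PfB_n)$ (the \emph{flat case}). In both cases there is an exact sequence
\[
1\to P_n\to G_n\to S_n\to1,
\]
so that $S_n$ acts on the cohomology of $P_n$.

For a partition $\alpha$ of $n$ with $\alpha_i$ parts equal to $i$, and $l(\alpha)$ parts in all, define a subgroup $N_\alpha\leq S_n$ and a rank one $\Z N_\alpha$-module $\Z_\alpha$ by:
\begin{equation}\label{eq:Nalpha}
\begin{array}{lll}
N_\alpha=\prod_i 1\wr S_{\alpha_i}, & \Z_\alpha=\bigotimes_i\sgn^{i-1} & \text{(virtual case)},\\[3pt]
N_\alpha=\prod_i S_i\wr S_{\alpha_i}, & \Z_\alpha=\bigotimes_i\sgn\wr\sgn^{i-1} & \text{(flat case)}.
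\end{array}
\end{equation}
The main theorem of Lee \cite{Lee} states that
\begin{equation}\label{eq:Lee}
H^k(P_n,\Q)\cong\bigoplus_{\substack{\alpha\vdash n\\ l(\alpha)=n-k}}\ind_{N_\alpha}^{S_n}(\Q\otimes\Z_\alpha).
\end{equation}
He deduces that these modules are representation stable for $n\geq4k$, in the sense of \cite{CF}, and he computes $H^*(G_n,\Q)$ by transfer. His theorem suggests the following questions.

\begin{enumerate}
\item \emph{Integral Structure:} Does (\ref{eq:Lee}) hold over $\Z$, or at the level of spaces?\footnote{The question of the integral cohomology of $P_n$, as a sequence of $S_n$-modules, was raised by Wilson \cite{Wil}.} What is the torsion in $H_*(G_n,\Z)$, which the transfer does not see?
\item \emph{Other Coxeter Groups:} Is there such a decomposition for the virtual Artin groups of Bellingeri, Paris and Thiel \cite{BPT}, and for their flat quotients?
\item \emph{Optimal Ranges:} Where exactly does stability begin, for $P_n$ and for $G_n$?
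\item \emph{Stable Homology:} What is the plus construction of $BG_\infty$?
\end{enumerate}

Several partial answers are known. Bartholdi, Enriquez, Etingof and Rains \cite{BEER} built complexes for $P_n$ out of permutohedra and showed that their boundary maps vanish, which gives $H_*(P_n,\Z)$ as an abelian group. Gavazzi \cite{Gav} corrected the proof that the complex for $\PvB_n$ is aspherical. She also extended its construction to all Coxeter graphs and proved asphericity in spherical and affine types. Vershinin \cite{Ver} showed that $\Z\times B(\vB_\infty)^+$ has $QS^0\times S^1$ as a direct factor, where $Q=\Omega^\infty\Sigma^\infty$, and left the complementary factor undetermined. For the ordinary pure braid groups, Hersh and Reiner \cite{HR} found the exact onset of representation stability, namely $n=3k+1$.

We answer all four questions. Let $\Gamma$ be a Coxeter graph with finitely many vertices and Coxeter group $W$. Let $G$ be its virtual Artin group or the flat quotient of that group, and let $P\leq G$ be the pure subgroup. In Subsection \ref{sec:Labels} we define a $W$-set $\cL$ of finite sets of roots, called \emph{labels}. A label $L$ spans a space $V_L$ of dimension $r(L)$, and its stabilizer $N_L\leq W$ acts on the orientations of $V_L$ through a rank one module $\Z_L$. We write $S^{V_L}$ for the one-point compactification of $V_L$.

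In the virtual case we need the $K(\pi,1)$ conjecture for an auxiliary Artin group; we call this condition (K). It is known when $\Gamma$ is of spherical or affine type \cite{BPT,Gav}. For all other $\Gamma$ it follows from the recent preprint \cite{OAI}, which is used nowhere else in this paper. The flat case needs no such condition.

\begin{introSplit}
In the virtual case assume \emph{(K)}. Then $P$ has a classifying space $Y$ with an action of $W$, such that $EW\times_WY\simeq BG$, and:
\begin{enumerate}
\item $\Si Y_+\simeq\bigvee_{L\in\cL}\Si S^{V_L}$, as spectra with $W$-action;
\item $\Si BG_+$ is the wedge, over $L\in\cL/W$, of the Thom spectra $\Si(BN_L)^{V_L}$;
\item for every $\Z W$-module $M$,
\[
H_k(P,\Z)\cong\bigoplus_{\substack{L\in\cL/W\\ r(L)=k}}\ind_{N_L}^W\Z_L,\quad
H_k(G,M)\cong\bigoplus_{L\in\cL/W}H_{k-r(L)}(N_L,M\otimes\Z_L).
\]
\end{enumerate}
\end{introSplit}

For $W=S_n$, the first formula in part 3 is the integral form of (\ref{eq:Lee}). The second gives, for example,
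\[
H_k(\vB_n,\Z)\cong\bigoplus_{\alpha\vdash n}H_{k-n+l(\alpha)}\Big(\prod_iS_{\alpha_i},\ \bigotimes_i\sgn^{i-1}\Big)
\]
(see Theorem \ref{thm:TypeA}). In this case part 3 can also be deduced from the vanishing of the boundary maps in \cite{BEER}, by keeping track of the $S_n$-action.

For the pure braid-type groups $P_n$ we obtain the optimal range:

\begin{introRep}
For $k\geq1$, the multiplicities of the irreducibles in $H^k(P_n,\Q)$ stabilize exactly at $n=3k+1$ in the virtual case, and exactly at $n=3k$ in the flat case.
\end{introRep}

For the non-pure groups, put $D_m=\Si S^{m-1}$ in the virtual case. In the flat case put $D_m=\Si(BS_m)^{\bar\rho_m}$, where $\bar\rho_m$ is the reflection representation.

\begin{introPlus}
The $E_\infty$-ring spectrum $\bigvee_n\Si(BG_n)_+$ is free on $\bigvee_{m\geq1}D_m$. Moreover, as infinite loop spaces,
\[
\Z\times B(\vB_\infty)^+\simeq\prod_{j\geq0}QS^j,\qquad
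\Z\times B(\fB_\infty)^+\simeq QS^0\times\prod_{m\geq2}Q\big((BS_m)^{\bar\rho_m}\big).
\]
\end{introPlus}

\begin{introStab}
Let $R\neq0$ be a commutative ring and $k\geq1$. The maps $H_k(G_n,R)\to H_k(G_{n+1},R)$ are split injective. Let $n_0$ be the least integer such that they are bijective for all $n\geq n_0$.
\begin{enumerate}
\item If $2$ is not a unit of $R$, then $n_0=2k$, for both $\vB_n$ and $\fB_n$.
\item If $2$ is a unit of $R$, then $n_0=\lceil3k/2\rceil$ for $\vB_n$.
\item If $2$ is a unit of $R$, then $n_0\leq k$ for $\fB_n$, with equality when $R=\F_3$ and $4$ divides $k$.
\end{enumerate}
\end{introStab}

We do not determine $n_0$ in the remaining instances of part 3.

The method is to embed $Y$ equivariantly in a torus with one coordinate for each root. Every cell then has a collapse map defined on the whole of $Y$, and these maps together split $Y$, in the manner of the splittings of James and Snaith \cite{Sn}. The embedding is modelled on the closure of a linear space in a product of projective lines \cite{AB}. The real points of such closures have been studied in \cite{HSX}, by L. Jiang and Y. Li, and, in connection with the complex for $\PfB_n$, in \cite{IKLPR}.

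Part 2 describes the groups and collects the results that we quote. Part 3 constructs $Y$ and proves Theorem \ref{thm:Split}. Part 4 specializes to $W=S_n$ and treats representation stability. Part 5 treats the plus construction and homological stability.

\section{Background}

\subsection{The Groups $G$ and $P$}

Let $(W,S)$ be the Coxeter system of $\Gamma$, with Coxeter matrix $(m_{st})$. The group $W$ acts faithfully on the real vector space $V$ with basis $\{\beta_s\}_{s\in S}$, preserving the form $\ip{\beta_s}{\beta_t}=-\cos(\pi/m_{st})$. Let $\Phi=\{w\beta_s\}$ be the root system, and let $s_\beta\in W$ be the reflection in $\beta\in\Phi$.

Following \cite{BPT}, define a Coxeter graph $\hG$ with vertex set $\Phi$. Put $\widehat m_{\beta\gamma}=m_{st}$ if $(\beta,\gamma)=(w\beta_s,w\beta_t)$ for some $w\in W$ and $s,t\in S$ with $m_{st}<\infty$. Otherwise put $\widehat m_{\beta\gamma}=\infty$. Let $K$ be the Artin group of $\hG$ in the virtual case, and the Coxeter group of $\hG$ in the flat case. Its standard generators are denoted $\delta_\beta$, and $W$ acts on $K$ by $\delta_\beta\mapsto\delta_{w\beta}$. We set
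\[
G:=K\rtimes W,\qquad P:=\ker(\pi\colon G\to W),
\]
where $\pi(\delta_\beta)=s_\beta$ and $\pi$ is the identity on $W$.

By \cite[Proposition 2.1 and Theorem 2.3]{BPT}, in the virtual case $G$ is the virtual Artin group of $\Gamma$ and $P$ is its pure subgroup. The ordinary crossings are the $\sigma_s=\delta_{\beta_s}$, and the virtual crossings are the elements of $S\subset W$. The flat group is obtained by adding the relations $\sigma_s^2=1$. For $\Gamma=A_{n-1}$ these are the groups $G_n$ and $P_n$ of the Introduction.

\subsection{Admissible Sets and Labels}\label{sec:Labels}

\begin{definition}
A finite set $X\subseteq\Phi$ is admissible if the full subgraph of $\hG$ on $X$ is of spherical type. The empty set is admissible.
\end{definition}

The Gram matrix of an admissible set $X$ is the cosine matrix of this subgraph, so it is positive definite. Hence $X$ is a basis of a Euclidean subspace $V_X$, and $V=V_X\oplus V_X^\perp$. It follows that $W_X:=\langle s_\beta:\beta\in X\rangle$ is the finite Coxeter group of the subgraph. Its root system is $\Phi_X:=W_XX\subseteq\Phi$, with simple system $X$ and a corresponding positive system $\Phi_X^+$.\footnote{The $W_X$ are the spherical `almost parabolic' subgroups of \cite{Gav}. They need not be parabolic; see Example \ref{ex:D4}.}

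\begin{definition}
The label of an admissible set $X$ is $L_X:=\Phi_X^+$ in the virtual case, and $L_X:=\Phi_X$ in the flat case. We denote by $\cL$ the set of all labels, ordered by inclusion.
\end{definition}

The group $W$ permutes the admissible sets and the labels. We have $L_X=L_{X'}$ if and only if $X'=X$ in the virtual case, and if and only if $X'=uX$ for some $u\in W_X$ in the flat case.

\subsection{The Salvetti and Davis Complexes}

For $X$ admissible, put
\[
o_X:=\sum_{\beta\in\Phi_X^+}\beta,\qquad Z_X:=\sum_{\beta\in\Phi_X^+}[-\beta,\beta]\subset V_X.
\]
The zonotope $Z_X$ is the Coxeter polytope with vertex set $W_Xo_X$. Its faces are the sets $u(o_X-o_{X'}+Z_{X'})$, with $X'\subseteq X$ and $u\in W_X$. For a reduced expression $u=s_{\gamma_1}\cdots s_{\gamma_l}$ with all $\gamma_i\in X$, put $\tilde u:=\delta_{\gamma_1}\cdots\delta_{\gamma_l}\in K$. This element does not depend on the reduced expression, and $\pi(\tilde u)=u$.

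Let $E$ be the space of triples $(g,X,p)$, with $g\in K$, $X$ admissible and $p\in Z_X$, modulo the identifications
\begin{equation}\label{eq:Glue}
(g\tilde u,X',p)\sim\big(g,X,u(o_X-o_{X'}+p)\big),\qquad X'\subseteq X,\quad p\in Z_{X'}.
\end{equation}
In the flat case $u$ ranges over all of $W_X$. In the virtual case $u$ ranges over the elements of $W_X$ which are shortest in their coset $uW_{X'}$; for these, $u\Phi_{X'}^+\subseteq\Phi_X^+$. In both cases, therefore,
\begin{equation}\label{eq:FaceLabel}
L_X\cap uV_{X'}=uL_{X'}.
\end{equation}

In the flat case $E$ is the Davis complex of $\hG$, which is contractible \cite[Theorem 8.2.13]{Dav}. Its cells $(g,X)$ are indexed by the cosets $g\,\{\tilde u:u\in W_X\}$. In the virtual case $E$ is the universal cover of the Salvetti complex of $\hG$ (see \cite{Sal}, \cite{Gav}), and distinct pairs $(g,X)$ give distinct cells. The condition mentioned in the Introduction is:
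\begin{center}
(K)\quad the Salvetti complex of $\hG$ is aspherical; equivalently, $E$ is contractible.
\end{center}
For $\Gamma=A_{n-1}$ this is due to Godelle and Paris \cite{GP}. For spherical $\Gamma$ it is \cite[Theorem 6.3]{BPT}, and for affine $\Gamma$ it is proved in \cite{Gav}, using \cite{PS}. The preprint \cite{OAI} states that the Salvetti complex of every finite Coxeter graph is aspherical. This implies (K) for every $\Gamma$, because the Salvetti complex of $\hG$ is the directed union of those of its finite full subgraphs.

The group $G$ acts on $E$, permuting the cells, by
\[
a\cdot(g,X,p)=(ag,X,p),\qquad w\cdot(g,X,p)=(wgw^{-1},wX,wp)
\]
for $a\in K$ and $w\in W$.

\subsection{Reminders Concerning Symmetric Groups and $E_\infty$-Rings}

An equivalence of spectra with $W$-action will mean a chain of equivariant maps which are stable equivalences of the underlying spectra. We write $\Sym(D)=\bigvee_{j\geq0}(D^{\wedge j})_{hS_j}$ for the free $E_\infty$-ring spectrum on $D$. The following facts are needed only in Part 5.

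\begin{enumerate}
\item[(F1)] (Nakaoka \cite{Nak}.) The map $H_q(S_{a-1},\Z)\to H_q(S_a,\Z)$ is split injective, and it is bijective when $a>2q$.
\item[(F2)] (Cohen, Lada and May \cite[I.1 and I.4]{CLM}.) Let $D$ be a suspension spectrum, graded by weight, and let $p$ be an odd prime. Then $H_*(\Sym(D),\F_p)$ is a free graded-commutative algebra. Its generators are a basis of $H_*(D,\F_p)$, together with certain iterated Dyer--Lashof operations applied to that basis. Each operation occurring in a generator multiplies the weight by $p$, and takes degree $d$ to degree at least $\max(pd,\,d+2p-3)$.
\item[(F3)] (Basterra and Mandell \cite[Theorem 5]{BM}.) If $\cM$ is an $E_\infty$-space with associated connective spectrum $\mathbf{M}$, then the cotangent complex of $\Si\cM_+$ is the extended module $\Si\cM_+\wedge\mathbf{M}$.
\item[(F4)] (Group completion \cite{MS}, \cite{RW}.) If $\cM=\coprod_{n\geq0}BG_n$ is an $E_\infty$-space with $\pi_0\cM=\mathbb{N}$ as a monoid, then $\Omega^\infty\mathbf{M}\simeq\Z\times BG_\infty^+$. The plus construction is taken with respect to the commutator subgroup, which is perfect.
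\end{enumerate}

\section{Spaces Related to the Pure Virtual and Flat Groups}

Throughout this part we assume (K) in the virtual case, so that $E$ is contractible.

\subsection{Cells}

Let $\T:=(\R\cup\{\infty\})^\Phi$, a product of circles on which $W$ acts by permuting the coordinates. For $L\in\cL$ and $v\in V_L$, define $j_L(v)\in\T$ by
\[
j_L(v)_\beta:=\ip{\beta}{v}\quad(\beta\in L),\qquad j_L(v)_\beta:=\infty\quad(\beta\notin L).
\]
The maps $j_L$ are embeddings with disjoint images, and $wj_L(v)=j_{wL}(wv)$.

\begin{proposition}\label{prop:Cells}
The group $P$ permutes the cells of $E$ freely. The quotient $Y:=E/P$ is a classifying space for $P$, with an action of $W=G/P$, and it has one open cell $e_L$ for each $L\in\cL$. There is a continuous $W$-map $\kappa\colon Y\to\T$ which takes each $e_L$ homeomorphically onto $j_L(V_L)$. The boundary of $e_L$ lies in the cells $e_{L'}$ with $L'\subsetneq L$.
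\end{proposition}

In the virtual case $Y$ is the complex considered in \cite{Gav}. We construct it afresh because we need the action of $W$ and the map $\kappa$. The latter is built from the following lemma.

\begin{lemma}\label{lem:Tanh}
For $X$ admissible, the map $\theta_X(v):=\sum_{\beta\in\Phi_X^+}\tanh(\ip{\beta}{v})\,\beta$ is a homeomorphism from $V_X$ onto the interior of $Z_X$. The map $j_{L_X}\circ\theta_X^{-1}$ extends to a continuous map $\kappa_X\colon Z_X\to\T$. For $X'$, $u$ and $p$ as in (\ref{eq:Glue}),
\begin{equation}\label{eq:KappaFace}
\kappa_X\big(u(o_X-o_{X'}+p)\big)=u\,\kappa_{X'}(p).
\end{equation}
\end{lemma}

\begin{proof}
The map $\theta_X$ is the gradient of $f(v)=\sum_{\beta\in\Phi_X^+}\log\cosh\ip{\beta}{v}$, whose Hessian is positive definite. So $\theta_X$ is an open embedding, with image in the interior of $Z_X$. If $p$ is an interior point, there is $\epsilon>0$ with $\ip{p}{v}\leq(1-\epsilon)\sum_\beta|\ip{\beta}{v}|$ for all $v$. Then $f(v)-\ip{p}{v}$ tends to $+\infty$ as $v\to\infty$, so it has a critical point, and $p$ lies in the image. This argument applies to any finite set of nonzero vectors in place of $\Phi_X^+$.

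Embed $V_X$ in $[-\infty,\infty]^{\Phi_X^+}$ by the coordinates $\ip{\beta}{v}$, and let $\overline V$ be its closure. For $y\in V_X$ put $A_y:=\Phi_X^+\cap y^\perp$. Let $\overline V_y$ be the set of points $x$ such that:
\begin{itemize}
\item $x_\beta=\pm\infty$ for $\beta\notin A_y$, with the sign of $\ip{\beta}{y}$; and
\item $x_\beta=\ip{\beta}{v}$ for $\beta\in A_y$, for some $v$ in the span of $A_y$.
\end{itemize}
We claim that $\overline V=\bigcup_y\overline V_y$. A point of $\overline V_y$ is the limit of $v+ty$ as $t\to+\infty$. Conversely, suppose that $v_i\to x$, and let $A$ be the set of $\beta$ with $x_\beta$ finite. Write $v_i=v_i'+y_i$, with $v_i'$ in the span of $A$ and $y_i\perp A$. Then $v_i'$ converges, so $\ip{\beta}{y_i}\to x_\beta$ for $\beta\notin A$. Hence $x\in\overline V_{y_i}$ for large $i$.

Now consider the continuous map $x\mapsto\sum_\beta\tanh(x_\beta)\beta$. By the first paragraph, applied to $A_y$, it takes $\overline V_y$ bijectively onto the relative interior of the face of $Z_X$ on which $\ip{\cdot}{y}$ is maximal. This face and the set $\overline V_y$ are each determined by the signs of the $\ip{\beta}{y}$, and each determines those signs. So the map is a continuous bijection from the compact space $\overline V$ to $Z_X$, hence a homeomorphism. To obtain $\kappa_X$, apply its inverse and identify $+\infty$ with $-\infty$. In the flat case set $x_{-\beta}=-x_\beta$ for $\beta\in\Phi_X^+$. In both cases set the coordinates outside $L_X$ equal to $\infty$.

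For the face $u(o_X-o_{X'}+Z_{X'})$, the set $A_y=\Phi_X^+\cap uV_{X'}$ is a positive system of $u\Phi_{X'}$. The terms of $\theta_{X'}$ are unchanged under $\beta\mapsto-\beta$. So for $v\in V_{X'}$,
\[
\kappa_X\big(u(o_X-o_{X'}+\theta_{X'}(v))\big)=j_{L_X\cap uV_{X'}}(uv)=u\,j_{L_{X'}}(v),
\]
where the last step uses (\ref{eq:FaceLabel}). This is (\ref{eq:KappaFace}) on the interior of $Z_{X'}$, and the rest follows by continuity.
\end{proof}

\begin{proof}[Proof of the Proposition]
Define $\tilde\kappa(g,X,p):=\pi(g)\kappa_X(p)$. By (\ref{eq:KappaFace}) this respects (\ref{eq:Glue}), so it gives a continuous map $E\to\T$. Since $\kappa_{wX}(wp)=w\kappa_X(p)$, we have $\tilde\kappa(hz)=\pi(h)\tilde\kappa(z)$ for all $h\in G$ and $z\in E$. In particular $\tilde\kappa$ is $P$-invariant. It takes the open cell $(g,X)$ homeomorphically onto $j_L(V_L)$, where $L=\pi(g)L_X$. We call $L$ the label of the cell. By (\ref{eq:FaceLabel}), the labels of its proper faces are proper subsets of $L$.

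It remains to show that $P$ permutes the cells with a given label simply transitively. The element $\pi(g)g^{-1}$ lies in $P$, and it takes $(g,X)$ to $(1,\pi(g)X)$. So for transitivity we need only compare cells $(1,X)$ and $(1,X')$ with $L_X=L_{X'}$. In the virtual case $X=X'$. In the flat case $X'=uX$ with $u\in W_X$, and $u\tilde u^{-1}\in P$ takes the cell $(1,X)=(\tilde u,X)$ to $(1,X')$.

For freeness, suppose that $aw\in P$, with $a\in K$ and $w\in W$, preserves the cell $(1,X)$. Then $(a,wX)$ and $(1,X)$ are the same cell, so $wX=X$. In the virtual case $a=1$, and hence $w=\pi(a)^{-1}=1$. In the flat case $a=\tilde u$ for some $u\in W_X$, and $uw=\pi(aw)=1$. Thus $u\in W_X$ preserves the simple system $X$, which forces $u=1$. Again $a=w=1$.
\end{proof}

Since $\kappa$ is injective, we will refer to the points of $Y$ by their images $j_L(v)$.

\subsection{Collapse Maps}

For $L\in\cL$, define $q_L\colon Y\to S^{V_L}$ by
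\[
q_L\big(j_{L'}(v)\big):=
\begin{cases}
\text{the orthogonal projection of $v$ to $V_L$}&\text{if }L\subseteq L',\\
\infty&\text{otherwise.}
\end{cases}
\]
To see that $q_L$ is continuous, consider the composite
\[
Y\xrightarrow{\ \kappa\ }\T\longrightarrow(\R\cup\{\infty\})^L\longrightarrow\R^L\cup\{\infty\}.
\]
The second map forgets the coordinates outside $L$, and the third collapses all points with an infinite coordinate. This composite is $q_L$ followed by the embedding $S^{V_L}\to\R^L\cup\{\infty\}$ given by $v\mapsto(\ip{\beta}{v})_{\beta\in L}$. Note also that $q_{wL}(wy)=wq_L(y)$.

\begin{proposition}\label{prop:Collapse}
The maps $q_L$ induce an isomorphism
\[
H_*(Y,\Z)\longrightarrow\bigoplus_{L\in\cL}\widetilde H_*(S^{V_L},\Z),
\]
and the cellular differential of $Y$ is zero.
\end{proposition}

\begin{proof}
Let $\cF\subseteq\cL$ be finite and closed downward under inclusion. The cells $e_L$ with $L\in\cF$ form a subcomplex $Y_\cF$, on which $q_L$ is constant at $\infty$ whenever $L\notin\cF$. As labels are finite sets, $Y$ is the directed union of the $Y_\cF$. It therefore suffices to prove the proposition with $Y_\cF$ and $\cF$ in place of $Y$ and $\cL$. We use induction on $|\cF|$, starting from the empty set.

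Choose a maximal $L\in\cF$, and put $\cF'=\cF\setminus\{L\}$. Then $q_L$ induces a homeomorphism $Y_\cF/Y_{\cF'}\cong S^{V_L}$. By induction the $q_{L'}$ with $L'\in\cF'$ induce an isomorphism on $H_*(Y_{\cF'})$. These maps extend over $Y_\cF$, so $H_*(Y_{\cF'})\to H_*(Y_\cF)$ is injective. We obtain a short exact sequence
\[
0\to H_*(Y_{\cF'})\to H_*(Y_\cF)\to\widetilde H_*(S^{V_L})\to0.
\]
The collapse maps take it to the split sequence
\[
0\to\bigoplus_{L'\in\cF'}\widetilde H_*(S^{V_{L'}})\to\bigoplus_{L'\in\cF}\widetilde H_*(S^{V_{L'}})\to\widetilde H_*(S^{V_L})\to0,
\]
isomorphically on the outer terms, and hence also in the middle. Finally, the total rank of $H_*(Y_\cF)$ equals the number of cells of $Y_\cF$, so the differential vanishes.
\end{proof}

\subsection{The Action of $W$ on $Y$}

\begin{theorem}\label{thm:Split}
In the virtual case assume \emph{(K)}. Then $EW\times_WY\simeq BG$, and:
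\begin{enumerate}
\item $\Si Y_+\simeq\bigvee_{L\in\cL}\Si S^{V_L}$, as spectra with $W$-action;
\item $\Si BG_+\simeq\bigvee_{L\in\cL/W}\Si(BN_L)^{V_L}$;
\item for every $\Z W$-module $M$,
\[
H_k(P,\Z)\cong\bigoplus_{\substack{L\in\cL/W\\ r(L)=k}}\ind_{N_L}^W\Z_L,\quad
H_k(G,M)\cong\bigoplus_{L\in\cL/W}H_{k-r(L)}(N_L,M\otimes\Z_L),
\]
the first being an isomorphism of $\Z W$-modules. Similarly,
\[
H^k(G,M)\cong\prod_{L\in\cL/W}H^{k-r(L)}(N_L,M\otimes\Z_L).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The group $G$ acts freely on the contractible complex $EW\times E$, with quotient $EW\times_WY$. This gives the first assertion.

For part 1, let $\Pi$ be the spectrum whose $n$th space is the weak product of the spaces $S^n\wedge S^{V_L}$, $L\in\cL$ (that is, the colimit of the finite subproducts). The group $W$ acts on $\Pi$, and there are equivariant maps
\[
\Si Y_+\longrightarrow\Pi\longleftarrow\bigvee_{L\in\cL}\Si S^{V_L}.
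\]
The right-hand map is the inclusion. It is a stable equivalence, because finite wedges and finite products agree stably, and homotopy groups commute with the colimit. The left-hand map is $t\wedge y\mapsto(t\wedge q_L(y))_L$. It is well defined and continuous, because only finitely many $q_L$ are different from $\infty$ on any closed cell. On homology it induces the isomorphism of Proposition \ref{prop:Collapse}. Both spectra are connective, so this map is also a stable equivalence.

Part 2 follows by taking homotopy orbits. The summands in the orbit of $L$ form $W_+\wedge_{N_L}S^{V_L}$, whose homotopy orbit space is the Thom space $(BN_L)^{V_L}$.

For part 3, Propositions \ref{prop:Cells} and \ref{prop:Collapse} show that the cellular chain complex of $Y$ is
\begin{equation}\label{eq:Chains}
C_*(Y)=\bigoplus_{L\in\cL/W}\ind_{N_L}^W\Z_L,
\end{equation}
with the summand of $L$ in degree $r(L)$ and with zero differential. This gives $H_*(P,\Z)$. If $F$ is a free resolution of $\Z$ over $\Z W$, then $F\otimes C_*(E)$ is a free resolution of $\Z$ over $\Z G$. Hence the homology and cohomology of $G$ with coefficients in $M$ are computed by
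\[
(F\otimes C_*(Y))\otimes_{\Z W}M\qquad\text{and}\qquad\mathrm{Hom}_{\Z W}(F\otimes C_*(Y),M).
\]
Now apply (\ref{eq:Chains}) and Shapiro's lemma.
\end{proof}

The bases of admissible monomials used in \cite{Lee} also extend, over $\Z$, to all finite types. Let $x_\beta\in H^1(P,\Z)$ be the class pulled back from the $\beta$-coordinate circle of $\T$.

\begin{corollary}
Let $W$ be finite, and for each label $L$ choose an admissible $X$ with $L_X=L$. The monomials $\prod_{\beta\in X}x_\beta$ form a $\Z$-basis of $H^*(P,\Z)$. In particular this ring is generated in degree $1$.
\end{corollary}

\begin{proof}
Suppose that $X\subseteq L_{X'}$. Then $W_X$ preserves $\Phi_{X'}$, so $\Phi_X\subseteq\Phi_{X'}$. In the virtual case, the elements of $\Phi_X^+$ are non-negative combinations of $X$, and hence of $X'$. In both cases we get $L_X\subseteq L_{X'}$. Therefore $q_{L_X}$ is the composite
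\[
Y\to(\R\cup\{\infty\})^X\to\R^X\cup\{\infty\}\cong S^{V_X},
\]
and it pulls back a generator of $\widetilde H^*(S^{V_X})$ to $\pm\prod_{\beta\in X}x_\beta$. Proposition \ref{prop:Collapse} completes the proof.
\end{proof}

The rational computations of \cite{Lee} extend as follows.

\begin{corollary}
In the flat case, $G$ is rationally acyclic for every $\Gamma$. In the virtual case with $W$ finite, $\dim H_k(G,\Q)$ is the number of $W$-orbits of admissible $k$-element sets $X$ whose stabilizer acts on $X$ by even permutations.
\end{corollary}

\begin{proof}
In the flat case, for $L=L_X$ nonempty, $W_X$ is a finite normal subgroup of $N_L$ which acts non-trivially on $\Z_L$. So $H_*(N_L,\Q\otimes\Z_L)=0$. The empty label contributes $H_*(W,\Q)$, and Coxeter groups are rationally acyclic \cite[Chapter 15]{Dav}. In the virtual case, $N_L$ is the stabilizer of $X$, and $\Z_L$ is the sign of its action on the basis $X$ of $V_L$.
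\end{proof}

\begin{example}\label{ex:D4}
In type $D_4$, every pair of orthogonal roots is conjugate to a pair of simple roots. So the admissible sets with four elements are the $192$ simple systems of $D_4$, together with the $3\cdot2^4$ sets of four mutually orthogonal roots. The latter generate non-parabolic subgroups. Thus $H_4(P,\Z)$ has rank $240$ in the virtual case, and rank $1+3=4$ in the flat case.
\end{example}

\section{The Pure Virtual and Flat Braid Groups}

From now on $\Gamma=A_{n-1}$, so that (K) holds. We write $Y_n$ for $Y$, and $[n]$ for $\{1,\dots,n\}$.

\subsection{The Action of $S_n$ on $Y_n$}\label{sec:TypeA}

Roots correspond to arrows $i\to j$ between distinct elements of $[n]$. The number $\widehat m$ is $2$ for two disjoint arrows, $3$ for two consecutive arrows $i\to j\to k$ with $i\neq k$, and $\infty$ for any other pair. A directed cycle of length at least $3$ spans an affine subgraph of $\hG$. So the admissible sets are the disjoint unions of directed paths.

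Accordingly, a label is a partition of $[n]$ into blocks, together with, in the virtual case, a linear order on each block. Its rank $r(L)$ is $n$ minus the number of blocks. The $S_n$-orbits of labels are indexed by the partitions $\alpha$ of $n$, and the stabilizers are the groups $N_\alpha$ of (\ref{eq:Nalpha}).

A block of size $i$ contributes a summand of dimension $i-1$ to $V_L$. Exchanging two such blocks, by the order-preserving bijections between them, therefore has determinant $(-1)^{i-1}$. In the flat case a transposition within a block acts as a reflection. So the orientation module is the $\Z_\alpha$ of (\ref{eq:Nalpha}), and Theorem \ref{thm:Split} becomes:

\begin{theorem}\label{thm:TypeA}
For all $n$ and $k$, and every $\Z S_n$-module $M$,
\begin{align*}
H^k(P_n,\Z)\cong H_k(P_n,\Z)&\cong\bigoplus_{\substack{\alpha\vdash n\\ l(\alpha)=n-k}}\ind_{N_\alpha}^{S_n}\Z_\alpha,\\
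H_k(G_n,M)&\cong\bigoplus_{\alpha\vdash n}H_{k-n+l(\alpha)}(N_\alpha,M\otimes\Z_\alpha).
\end{align*}
\end{theorem}

The first isomorphism holds because signed permutation modules are self-dual.

We will need to know how these decompositions depend on $n$. Since $Y_n$ is compact, $\kappa$ identifies it with a subspace of $\T$. The same description defines $Y_I$ for any finite set $I$, functorially in bijections. Setting all coordinates for arrows between $I$ and $J$ equal to $\infty$ gives maps
\begin{equation}\label{eq:Product}
Y_I\times Y_J\longrightarrow Y_{I\sqcup J}.
\end{equation}
These maps are strictly associative, commutative and unital, and they take $e_L\times e_{L'}$ homeomorphically onto $e_{L\sqcup L'}$. On universal covers they are given by
\[
\big((g,X,p),(g',X',p')\big)\mapsto(gg',X\sqcup X',p+p'),
\]
so they induce the juxtaposition homomorphisms $G_m\times G_n\to G_{m+n}$. In particular, the standard map $G_n\to G_{n+1}$ corresponds to the inclusion $Y_n\subset Y_{n+1}$, which adds a singleton block to each label.

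It is thus convenient to delete the parts equal to $1$ from $\alpha$. This leaves a partition $\nu$ with all parts at least $2$, and we put $r(\nu):=|\nu|-l(\nu)$. We have $N_\alpha=N_\nu\times S_{n-|\nu|}$, and the second factor acts trivially on $\Z_\alpha=\Z_\nu$. Note that $|\nu|\leq2r(\nu)$.

\subsection{Representation Stability}

As in \cite{CF}, $V(\lambda)$ denotes the irreducible $S_n$-module for the partition $(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. Its multiplicity is taken to be $0$ when $n<|\lambda|+\lambda_1$. A sequence of $S_n$-modules \emph{stabilizes exactly at} $n_0$ if $n_0$ is the least integer such that, for every $\lambda$, the multiplicity of $V(\lambda)$ is constant for $n\geq n_0$.

\begin{theorem}\label{thm:Rep}
For $k\geq1$, the sequence $H^k(P_n,\Q)$ stabilizes exactly at $n=3k+1$ in the virtual case, and exactly at $n=3k$ in the flat case.
\end{theorem}

The reduction in the first paragraph of the proof is the one used by Hersh and Reiner \cite{HR}.

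\begin{proof}
Put $U_\nu:=\ind_{N_\nu}^{S_{|\nu|}}(\Q\otimes\Z_\nu)$. By Theorem \ref{thm:TypeA},
\[
H^k(P_n,\Q)\cong\bigoplus_{r(\nu)=k}\ind_{S_{|\nu|}\times S_{n-|\nu|}}^{S_n}(U_\nu\otimes\Q),
\]
where the terms with $|\nu|>n$ are zero. Let $\mu$ be the partition of an irreducible constituent of some $U_\nu$. By the Pieri rule, it contributes one copy of $V(\lambda)$ precisely when $\mu/\lambda$ is a horizontal strip and $n\geq|\lambda|+\mu_1$. These contributions never decrease with $n$. The last to appear is $V(\mu)$, at $n=|\mu|+\mu_1$. So the sequence stabilizes exactly at the largest value of $|\mu|+\mu_1$.

By the branching rule, the irreducible of shape $\mu$ has a nonzero $S_c$-invariant vector if and only if $c\leq\mu_1$. The module $U_\nu$ has a basis indexed by the labels of type $\nu$, which is permuted up to sign. So for $C\subseteq[\,|\nu|\,]$, it has a nonzero vector invariant under the symmetric group of $C$ if and only if there is a label $L$ of type $\nu$ such that:
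\begin{center}
$(*)$\quad every permutation of $C$ which preserves $L$ acts trivially on $\Z_L$.
\end{center}
We must therefore maximize
\[
|\nu|+|C|=\sum_b\big(|b|+|b\cap C|\big)
\]
over the pairs $(L,C)$ which satisfy $(*)$. Here $b$ runs over the blocks of $L$, all of size at least $2$, and $\sum_b(|b|-1)=k$.

In the flat case, $(*)$ forces $|b\cap C|\leq1$, since a transposition within a block reverses orientation. So each block contributes at most $|b|+1\leq3(|b|-1)$, and the total is at most $3k$. For equality, take $k$ blocks of size $2$, and let $C$ contain one element of each. Then only the identity permutation of $C$ preserves $L$.

In the virtual case, a block of size at least $3$ contributes at most $2|b|\leq3(|b|-1)$. A block of size $2$ contributes at most $3$, unless it lies in $C$, when it contributes $4$. By $(*)$ at most one block of size $2$ lies in $C$, since exchanging two such blocks reverses orientation. The total is therefore at most $3k+1$. For equality, take $k$ disjoint arrows, and let $C$ consist of all their heads and one of their tails. Again only the identity permutation of $C$ preserves $L$.
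\end{proof}

For $k=1$ the values $4$ and $3$ agree with the decompositions of $H^1$ computed in \cite{Lee}.

\section{The Virtual and Flat Braid Groups}

\subsection{The Plus Construction}

The groupoid $\coprod_nG_n$ is symmetric monoidal. The product is juxtaposition, and the symmetry is given by virtual crossings (see \cite{Ver}, \cite{Leb}). So $\cM:=\coprod_nBG_n$ is an $E_\infty$-space. We call $n$ the weight. The spectra $D_m$ were defined in the Introduction.

\begin{theorem}\label{thm:Plus}
There is an equivalence of weight-graded $E_\infty$-ring spectra
\[
\Si\cM_+\simeq\Sym\Big(\bigvee_{m\geq1}D_m\Big),
\]
with $D_m$ in weight $m$. The spectrum associated to $\cM$ is $\bigvee_{m\geq1}D_m$. Consequently, as infinite loop spaces,
\[
\Z\times B(\vB_\infty)^+\simeq\prod_{j\geq0}QS^j,\qquad
\Z\times B(\fB_\infty)^+\simeq QS^0\times\prod_{m\geq2}Q\big((BS_m)^{\bar\rho_m}\big).
\]
\end{theorem}

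\begin{proof}
We work in the $\infty$-category of functors from finite sets and bijections to spectra, with the Day convolution product. The maps (\ref{eq:Product}) make $\mathcal{A}(I):=\Si(Y_I)_+$ a commutative algebra in this category. For $I$ nonempty, let $\mathcal{D}(I)$ be the wedge of the $\Si S^{V_L}$ over the labels $L$ on $I$ with a single block, and let $\mathcal{D}(\emptyset)$ be trivial.

The labels with a single block are exactly those of the top rank $|I|-1$. So part 1 of Theorem \ref{thm:Split} provides a map $\mathcal{D}\to\mathcal{A}$ which, at each nonempty $I$, is an isomorphism on $H_{|I|-1}$. It extends to a map of commutative algebras $\Sym(\mathcal{D})\to\mathcal{A}$. We claim that this is an equivalence.

The symmetric group $S_r$ acts freely on the ordered partitions of $I$ into $r$ nonempty blocks. Therefore
\[
\Sym(\mathcal{D})(I)\simeq\bigvee_{\{I_1,\dots,I_r\}}\mathcal{D}(I_1)\wedge\dots\wedge\mathcal{D}(I_r),
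\]
where the wedge is over the unordered partitions of $I$. On homology our map is the product map
\[
\bigoplus_{\{I_1,\dots,I_r\}}\ \bigotimes_tH_{|I_t|-1}(Y_{I_t})\longrightarrow H_*(Y_I).
\]
By Proposition \ref{prop:Collapse}, the cells of $Y_I$ form a basis of $H_*(Y_I)$. By (\ref{eq:Product}), each cell is, in exactly one way, a product of cells with single-block labels. So the map is an isomorphism on homology, and the claim follows.

Next take $S_n$-homotopy orbits in each weight $n$. This is a symmetric monoidal functor to weight-graded spectra which preserves colimits, so it preserves free commutative algebras. It takes $\mathcal{A}$ to $\Si\cM_+$, by Theorem \ref{thm:Split} and the description of (\ref{eq:Product}) on fundamental groups. In the virtual case, $S_m$ permutes the linear orders on $[m]$ simply transitively, so $\mathcal{D}([m])_{hS_m}\simeq\Si S^{m-1}$. In the flat case there is just one label with a single block, and $V_L=\bar\rho_m$. In both cases $\mathcal{D}([m])_{hS_m}\simeq D_m$, which proves the first assertion.

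Put $D=\bigvee_mD_m$. The cotangent complex of $\Sym(D)$ is the extended module $\Sym(D)\wedge D$, because derivations out of a free algebra are freely determined on its generators. Comparing with (F3), we get an equivalence of $\Si\cM_+$-modules
\[
\Si\cM_+\wedge\mathbf{M}\simeq\Si\cM_+\wedge D.
\]
Extending scalars along the ring map $\Si\cM_+\to\Si S^0$ induced by $\cM\to*$ gives $\mathbf{M}\simeq D$. The connectivity of $D_m$ tends to infinity with $m$, so $D\simeq\prod_mD_m$. Now apply (F4).
\end{proof}

In particular, the stable rational homology of $\vB_n$ is free graded-commutative on one generator in each positive degree. This accounts for the generating function $\prod_{j>0}(1+z^{2j-1})/(1-z^{2j})$ which appears in \cite{Lee}.

\subsection{Homological Stability}

\begin{theorem}\label{thm:Stab}
Let $R\neq0$ be a commutative ring and $k\geq1$. The maps $H_k(G_n,R)\to H_k(G_{n+1},R)$ are split injective. Let $n_0$ be the least integer such that they are bijective for all $n\geq n_0$.
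\begin{enumerate}
\item If $2$ is not a unit of $R$, then $n_0=2k$, for both $\vB_n$ and $\fB_n$.
\item If $2$ is a unit of $R$, then $n_0=\lceil3k/2\rceil$ for $\vB_n$.
\item If $2$ is a unit of $R$, then $n_0\leq k$ for $\fB_n$, with equality when $R=\F_3$ and $4$ divides $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Subsection \ref{sec:TypeA},
\[
H_k(G_n,R)\cong\bigoplus_{|\nu|\leq n}H_{k-r(\nu)}(N_\nu\times S_{n-|\nu|},R\otimes\Z_\nu).
\]
The map from $G_{n-1}$ preserves $\nu$, since it comes from an equivariant inclusion of the complexes (\ref{eq:Chains}). On the summand of $\nu$ it is induced by $S_{a-1}\subset S_a$, where $a=n-|\nu|$.

The integral chain complexes of the symmetric groups consist of free abelian groups. So (F1) implies that $C_*(S_{a-1})\to C_*(S_a)$ is split injective up to chain homotopy, and it remains so after tensoring with $C_*(N_\nu,R\otimes\Z_\nu)$. This proves split injectivity. The cokernel in degree $k$ is
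\begin{equation}\label{eq:Relative}
H_k(G_n,G_{n-1};R)\cong\bigoplus_{|\nu|\leq n}H_{k-r(\nu)}\big(C_*(N_\nu,R\otimes\Z_\nu)\otimes C_*(S_a,S_{a-1})\big),
\end{equation}
where $C_*(S_0,S_{-1})$ means $\Z$ in degree $0$.

\emph{Part 1.} By (F1), $H_q(S_a,S_{a-1};\Z)=0$ for $q<a/2$. So a nonzero term of (\ref{eq:Relative}) must have
\[
k\geq r(\nu)+a/2\geq|\nu|/2+a/2=n/2.
\]
Hence $n_0\leq2k$. For $n=2k$, the partition $\nu=(2^k)$ contributes $H_0(N_\nu,R\otimes\Z_\nu)$. This is $R$ or $R/2R$, and so is nonzero. Thus $n_0=2k$.

\emph{Part 2.} Let $p$ be an odd prime. By Theorem \ref{thm:Plus} and (F2), $\bigoplus_nH_*(\vB_n,\F_p)$ is a free graded-commutative algebra. Its generators are classes $z_m$ of weight $m$ and degree $m-1$, for $m\geq1$, together with iterated operations on them. Stabilization is multiplication by $z_1$. So the relative homology has a basis consisting of the monomials which do not involve $z_1$.

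We claim that every generator other than $z_1$ and $z_2$ has degree at least $2/3$ of its weight. This is clear for $z_m$ with $m\geq3$. A first operation on $z_1$ gives weight $p$ and degree at least $2p-3$. A first operation on $z_2$ gives weight $2p$ and degree at least $2p-2$. Both satisfy the bound, as $p\geq3$, and no operation decreases the ratio of degree to weight. This proves the claim.

Since $z_2$ has odd degree, $z_2^2=0$. So a nonzero monomial of weight $n$ and degree $k$ which does not involve $z_1$ satisfies $3k\geq2n-1$. It follows that
\[
H_j(\vB_{n+1},\vB_n;\F_p)=0\qquad\text{whenever }3j\leq2n.
\]
The integral relative groups are finitely generated, by (\ref{eq:Relative}). In this range they are therefore finite $2$-groups, and the universal coefficient theorem gives the vanishing over $R$. Hence $n_0\leq\lceil3k/2\rceil$.

For the reverse inequality, take $\nu=(3^{k/2})$ if $k$ is even, and $\nu=(3^{(k-1)/2},2)$ if $k$ is odd. Then $r(\nu)=k$, $|\nu|=\lceil3k/2\rceil$, and $\Z_\nu$ is trivial. So $\nu$ contributes a copy of $R$ to (\ref{eq:Relative}) for $n=|\nu|$.

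\emph{Part 3.} We argue in the same way, with $z_1$ again the class of $D_1$. For $m\geq2$ we have
\[
H_d(D_m,\F_p)=H_{d-m+1}(S_m,\F_p\otimes\sgn),
\]
which vanishes for $d<m$. Also $2p-3\geq p$. So every generator other than $z_1$ has degree at least its weight. Hence $H_j(\fB_{n+1},\fB_n;\F_p)=0$ for $j\leq n$, and $n_0\leq k$ as before.

Finally, an odd permutation acts by $-1$ on the abelianization $\Z/3$ of the alternating group on four letters. So $H_4(D_4,\F_3)=H_1(S_4,\F_3\otimes\sgn)\neq0$. This gives a polynomial generator of weight $4$ and degree $4$. Its powers show that $H_k(\fB_k,\fB_{k-1};\F_3)\neq0$ whenever $4$ divides $k$.
\end{proof}

\begin{example}
Take $k=2$ and $n\geq4$. The partitions which contribute to $H_2(G_n,\Z)$ are $\nu=\emptyset$, $(2)$, $(2,2)$ and $(3)$. The first three each contribute $\Z/2$. The last contributes $\Z$ in the virtual case and $\Z/2$ in the flat case. Thus
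\[
H_2(\vB_n,\Z)\cong\Z\oplus(\Z/2)^3,\qquad H_2(\fB_n,\Z)\cong(\Z/2)^4.
\]
\end{example}

\end{document}
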